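\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{{\bar{k}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gon}{gon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Separating divisors and low degree points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

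\begin{document}

\begin{abstract}
Let $X$ be a curve over a number field, and let $d$ be the least degree in which $X$ has infinitely many closed points. Kadets and Vogt proved that either infinitely many of these points are pulled back along a covering $X\to Y$, or the genus of $X$ is at most an explicit quantity asymptotic to $3d^2/4$. We give a short proof of this theorem with the sharp bound $d(d-1)/2+1$. After Faltings' theorem has been applied, the proof consists of one construction, which produces $Y$, and one lemma on products of sections. The same method gives short proofs of their characterization of Debarre--Fahlaoui curves and of their classification for $d\leqslant 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \defi{nice} (smooth, projective, geometrically integral) curve over a number field $k$. Write $\delta(X/k)$ for the set of integers $d$ such that $X$ has infinitely many closed points of degree $d$, and $\wp(X/k)$ for the union of the sets $\delta(X/k')$ over all finite extensions $k'/k$. One would like to know what the numbers $\min\delta(X/k)$ and $\min\wp(X/k)$ say about the geometry of $X$. When they are small, Kadets and Vogt gave the following answer. It involves certain curves on the symmetric square of an elliptic curve; see Definition~\ref{def:DF}.

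\begin{theorem}[{\cite[Theorem 1.2]{KV}}]\label{thm:classification}
Let $X/k$ be a nice curve.
\begin{enumerate}
\item If $\min\delta(X/k)=2$, then $X$ has a degree $2$ map to $\PP^1$ or to an elliptic curve of positive rank.
\item If $\min\delta(X/k)=3$, then at least one of the following holds:
\begin{enumerate}
\item $X$ has a degree $3$ map to $\PP^1$ or to an elliptic curve of positive rank;
\item $X$ is a smooth plane quartic that has a cubic point but no rational point, and its Jacobian has positive rank;
\item $X$ is a Debarre--Fahlaoui curve of genus $4$.
\end{enumerate}
\item If $\min\wp(X/k)=d\leqslant 3$, then $X_\kbar$ has a degree $d$ map to a curve of genus at most $1$.
\item If $\min\wp(X/k)=d\in\{4,5\}$, then $X_\kbar$ has a degree $d$ map to a curve of genus at most $1$, or it is the normalization of a Debarre--Fahlaoui curve.
\end{enumerate}
\end{theorem}

Behind this classification is the main theorem of \cite{KV}, a genus bound valid for every $d$. Our purpose is to give a simple proof of that bound, in the following stronger form.

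\begin{theorem}\label{thm:main}
Let $X/k$ be a nice curve of genus $g$, and let $d=\min\delta(X/k)$. Then at least one of the following holds:
\begin{enumerate}
\item\label{case:cover} there is a $k$-morphism of nice curves $\phi\colon X\to Y$ with $\deg\phi\geqslant 2$ and $d=\deg\phi\cdot\min\delta(Y/k)$;
\item $g\leqslant d(d-1)/2+1$.
\end{enumerate}
\end{theorem}

As in \cite{KV}, we call $X$ \defi{$d$-minimal} if $\min\delta(X/k)=d$ and \eqref{case:cover} fails. The bound of \cite[Theorem 1.3]{KV} for $d$-minimal curves is
\begin{equation}\label{eq:KV}
g\leqslant\max\left(\frac{d(d-1)}{2}+1,\ 3\mu(\mu-1)+\mu\varepsilon\right),\qquad \mu=\lceil d/2\rceil-1,\quad \varepsilon=3d-1-6\mu .
\end{equation}
Theorem~\ref{thm:main} removes the second term, which is the larger one for all $d\geqslant 7$. For every $d\geqslant 4$ the remaining bound is attained by the examples of Debarre and Fahlaoui \cite{DF}; see \cite[Proposition 5.2]{KV}.

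Here is the idea. Unless $X$ is a degree $d$ cover of $\PP^1$, Faltings' theorem provides a family of degree $d$ divisors $D_a$ indexed by an abelian variety $A$. We send a point $p\in X$ to the hypersurface $\Theta_p=\{a: p\in D_a\}$ of $A$. If this map has degree at least $2$ onto its image, it is the required $\phi$. If it has degree $1$, then for any two points of a general $D_a$, some member of the family contains the first and misses the second. Adding such members together shows that $D_a$ imposes at least $\min(n,d)$ conditions on a general sum of $n$ classes from $A$. Riemann--Roch then bounds the genus.

The same separation property yields the finer statement needed for Theorem~\ref{thm:classification}. The word ``general'' is explained after Setup~\ref{setup}.

\begin{theorem}\label{thm:finer}
Let $X/k$ be a $d$-minimal curve of genus $g$ with $d\geqslant 2$, and let $D$ be a general degree $d$ point. Then $\dim|2D|\geqslant 2$, and $|2D|$ maps $X$ birationally onto its image. Moreover:
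\begin{enumerate}
\item if $\dim|2D|=2$, then $X$ is the normalization of a Debarre--Fahlaoui curve;
\item if $\dim|2D|>2$, then $g\leqslant (d-1)(d-2)/2+2$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.4]{KV} for $d$-minimal curves, again without the second term of \eqref{eq:KV}. The case $\dim|2D|=1$ of that theorem is recovered in Remark~\ref{rem:pencil}.

\subsection{Relation to previous work}

The geometric classification is due to Harris and Silverman \cite{HS} for $d=2$ and to Abramovich and Harris \cite{AH} for $d=3$. Debarre and Fahlaoui \cite{DF} showed that new curves appear for $d\geqslant4$. Van Schaick \cite{vS} has extended the geometric classification for $d\leqslant 5$ to function fields by reducing it to Theorem~\ref{thm:classification}.

The plan of bounding the genus through the growth of $\dim|nD|$ comes from \cite{AH}, where the argument has a gap (see \cite[Section 1.1]{KV}). The closest work to ours is \cite{KV}, whose framework we keep. Kadets and Vogt first prove that $|2D|$ is birational, using Kani's form of the de Franchis theorem and a case analysis for covers of pointless conics. They then study the configuration formed by the linear spans of the $D_a$. This gives the expected growth under a hypothesis $(\dagger)$: a general point of $X$ is the intersection of \emph{two} members of the family. When $(\dagger)$ fails, a separate argument gives the second term of \eqref{eq:KV}.

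Our observation is that it suffices for a general point to be the intersection of \emph{all} the members through it, and that this follows directly from minimality. The genus bound then needs no birationality theorem, no configurations and no division into cases. In particular, Corollary~\ref{cor:growth} proves for all $d$-minimal curves the growth inequality singled out in \cite[Section 7.1]{KV}. In the characterization of Debarre--Fahlaoui curves, the study in \cite[Section 5]{KV} of planes in $\PP^5$ and of Sylvester--Gallai configurations is replaced by the fact that a smooth rational plane curve has degree at most $2$.

Our two tools have classical origins. Proposition~\ref{prop:separation} is a form of the dichotomy between series that are simple and series that are composed with an involution. Lemma~\ref{lem:key} adapts the product trick in Castelnuovo's genus bound \cite[Chapter III, \S2]{ACGH}. Lemma~\ref{lem:two-points} is a variant of \cite[Lemma 4.5]{KV}, the map to $\Sym^2A$ in Theorem~\ref{thm:DF} is the one used in \cite[Theorem 5.8]{KV}, and Section~\ref{sec:applications} follows \cite[Section 6.3]{KV}. No result of \cite{AH} or \cite{KV} is used in our proofs.

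\subsection{Structure of the paper}

Section~\ref{sec:ML} sets up the family of divisors, and Section~\ref{sec:separation} constructs $\phi$. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:genus}. Sections~\ref{sec:birational} and~\ref{sec:DF} prove Theorem~\ref{thm:finer}, and Section~\ref{sec:applications} deduces Theorem~\ref{thm:classification}. Section~\ref{sec:questions} records two questions.

\subsection{Notation}

A \defi{degree $d$ point} is a closed point of $X$ whose residue field has degree $d$ over $k$; we regard it as a reduced divisor on $X_\kbar$. All other points and divisors are taken over $\kbar$ unless we say otherwise. Divisor classes are written additively, and $W_dX\subset\Pic^d_X$ is the locus of effective classes. The least degree of a nonconstant $k$-morphism $X\to\PP^1$ is denoted $\gon(X)$. A property holds for a \defi{general} point of a variety if it holds on a dense open subset, which may depend on all earlier choices.

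\section{Consequences of Mordell--Lang}\label{sec:ML}

Our only arithmetic input is the following theorem.

\begin{theorem}[Faltings \cite{Faltings}]\label{thm:faltings}
Let $J$ be an abelian variety over a number field $k$. The Zariski closure of any subset of $J(k)$ is a finite union of translates of abelian subvarieties of $J$ by points of $J(k)$.
\end{theorem}

Let $X/k$ be a nice curve of genus $g$, and put $d=\min\delta(X/k)$. Pulling back closed points along a nonconstant $k$-morphism $\phi\colon X\to Y$ shows that
\begin{equation}\label{eq:pullback}
d\leqslant\deg\phi\cdot\min\delta(Y/k).
\end{equation}
In particular $\gon(X)\geqslant d$. If equality holds, then either $X\simeq\PP^1$ or $X$ is not $d$-minimal, so Theorem~\ref{thm:main} is true for $X$.

Suppose that $\gon(X)>d$. Then $h^0(D)=1$ for every degree $d$ point $D$. Hence $g\geqslant d$ by Riemann--Roch, and the degree $d$ points give infinitely many classes in $\Pic^d_X(k)$. Any one of them identifies $\Pic^d_X$ with the Jacobian of $X$. Applying Theorem~\ref{thm:faltings} to these classes, we arrive at the following situation.

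\begin{setup}\label{setup}
The curve $X/k$ satisfies $\min\delta(X/k)=d<\gon(X)$. The subvariety $A\subset W_dX$, defined over $k$, is a translate of a positive-dimensional abelian subvariety $A^{(0)}\subset\Pic^0_X$, and classes of degree $d$ points are dense in $A$. We let $U\subset A$ be the dense open set on which $h^0=1$, and for $a\in U$ we let $D_a$ be the effective divisor of class $a$.
\end{setup}

A \defi{general degree $d$ point} is one whose class is general in $A$. The Abel--Jacobi map $\Sym^dX\to W_dX$ is an isomorphism over the locus where $h^0=1$, so $a\mapsto D_a$ is a $k$-morphism $U\to\Sym^dX$. Moreover,
\begin{equation}\label{eq:avoid}
\text{a general $D_a$ is reduced and misses any given finite subset of $X(\kbar)$,}
\end{equation}
because these conditions are open and hold for all but finitely many degree $d$ points.

\section{Separation}\label{sec:separation}

The following proposition says that the only obstruction to separating points by the divisors $D_a$ is a covering of the kind that appears in Theorem~\ref{thm:main}.

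\begin{proposition}\label{prop:separation}
In Setup~\ref{setup}, there are a nonconstant $k$-morphism of nice curves $\phi\colon X\to Y$ and a finite set $\Sigma\subset X(\kbar)$ such that:
\begin{enumerate}
\item\label{sep:degree} $d=\deg\phi\cdot\min\delta(Y/k)$;
\item\label{sep:points} if $p\notin\Sigma$ and $\phi(q)\neq\phi(p)$, then some $D_a$ contains $p$ but not $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I\subset X\times A$ be the closure of $\{(p,a)\in X\times U: p\in D_a\}$, with its reduced structure. It is a divisor defined over $k$, and by \eqref{eq:avoid} none of its geometric components has the form $\{p\}\times A$. Every component therefore dominates $X$, so $I$ is flat over $X$ \cite[Proposition III.9.7]{Hartshorne}. Its fibers $\Theta_p\subset A$ are divisors, and they define a $k$-morphism to the Hilbert scheme
\[
\theta\colon X\to\Hilb A,\qquad p\mapsto\Theta_p .
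\]
For $a\in U$ we have $a\in\Theta_p$ if and only if $p\in D_a$. Since $D_a$ contains some points of $X$ but not all, $\theta$ is nonconstant. Let $Y$ be the normalization of the curve $\theta(X)$, and let $\phi\colon X\to Y$ be the induced map.

If $\phi(p)=\phi(q)$, then $\Theta_p=\Theta_q$. So the support of each $D_a$ is a union of fibers of $\phi$. Infinitely many degree $d$ points have class in $A$ and miss the ramification points of $\phi$. Each of them consists of $d/\deg\phi$ fibers, and so maps to a closed point of degree $d/\deg\phi$ on $Y$. Together with \eqref{eq:pullback}, this proves \eqref{sep:degree}.

For all but finitely many $p$, the following three statements hold.
\begin{itemize}
\item $\Theta_p$ is reduced, because $I$ is reduced and the characteristic is zero.
\item $\Theta_p\cap U$ is dense in $\Theta_p$, because $I\smallsetminus(X\times U)$ has smaller dimension than $I$.
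\item $\theta(p)$ has a single preimage in $Y$.
\end{itemize}
Let $\Sigma$ be the set of exceptions. Suppose that $p\notin\Sigma$ and that every $D_a$ through $p$ contains $q$. Then $\Theta_p\cap U\subset\Theta_q$, so by the first two statements $\Theta_p$ is a closed subscheme of $\Theta_q$. The two schemes have the same Hilbert polynomial, so they are equal. The third statement gives $\phi(p)=\phi(q)$, which proves \eqref{sep:points}.
\end{proof}

Call $D_a$ \defi{good} if it is reduced and disjoint from $\Sigma$. By \eqref{eq:avoid}, this defines a dense open subset of $U$. If $X$ is $d$-minimal, then $\phi$ has degree $1$, and hence
\begin{equation}\tag{$*$}\label{star}
\text{for any two distinct points $p,q$ of a good divisor, some $D_a$ contains $p$ but not $q$.}
\end{equation}

\section{Independent conditions}\label{sec:conditions}

In this section we work in Setup~\ref{setup} and, except in Remark~\ref{rem:pencil}, assume that $X$ is $d$-minimal.

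\subsection{The genus bound}\label{sec:genus}

For $n\geqslant1$, let $A^{(n)}\subset\Pic^{nd}_X$ be the set of sums of $n$ points of $A$. It is a translate of $A^{(0)}$. Subtracting a fixed point of $A$ is an isomorphism $A^{(n)}\to A^{(n-1)}$, so it takes general classes to general classes. For $n\geqslant 0$ let $h(n)$ be the value of $h^0(L)$ for general $L\in A^{(n)}$, and for $n\geqslant 1$ set
\[
c(n)=h(n)-h(n-1).
\]
We have $h(0)=0$ because $\dim A>0$, and $h(1)=c(1)=1$. For large $N$, Riemann--Roch gives $h(N)=Nd+1-g$, that is,
\begin{equation}\label{eq:genus}
g=1+\sum_{n=1}^{N}\bigl(d-c(n)\bigr).
\end{equation}

Call a finite set $S\subset X(\kbar)$ \defi{$n$-independent} if the evaluation map $H^0(L)\to H^0(L|_S)$ is surjective for general $L\in A^{(n)}$. Let $D$ be a good divisor. By semicontinuity, each of the finitely many subsets of $D$ imposes a constant number of conditions on $H^0(L)$ as $L$ ranges over a dense open subset of $A^{(n)}$. For $D$ itself this number is $h^0(L)-h^0(L-D)=c(n)$. Therefore $c(n)$ is the largest size of an $n$-independent subset of $D$.

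\begin{lemma}\label{lem:key}
Let $D$ be a good divisor and $n\geqslant 1$. If $S\subset D$ is $n$-independent and $q\in D\smallsetminus S$, then $S\cup\{q\}$ is $(n+1)$-independent.
\end{lemma}

\begin{proof}
For each $p\in S$, use \eqref{star} to choose a member $E_p$ of the family that contains $q$ but not $p$. Now let $L\in A^{(n+1)}$ be general. Then $L-E_p$ is general in $A^{(n)}$, so it has a section that vanishes on $S\smallsetminus\{p\}$ but not at $p$. Multiply this section by an equation of $E_p$. The result is a section of $L$ that is nonzero at $p$ and vanishes at all other points of $S\cup\{q\}$.

There is also a section of $L$ that is nonzero at $q$, since by \eqref{eq:avoid} a general $L$ is the class of a sum of $n+1$ divisors $D_a$ that miss $q$. These $\#S+1$ sections restrict to a basis of $H^0(L|_{S\cup\{q\}})$.
\end{proof}

\begin{corollary}\label{cor:growth}
For all $n\geqslant 1$ we have $c(n+1)\geqslant\min(c(n)+1,\,d)$. Any two points of a good divisor form a $2$-independent set.
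\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:key} to an $n$-independent set of size $\min(c(n),d-1)$. For the second, apply it to a single point, which is $1$-independent by \eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is $d$-minimal and, by Section~\ref{sec:ML}, that we are in Setup~\ref{setup}. Corollary~\ref{cor:growth} gives $c(n)\geqslant\min(n,d)$. By \eqref{eq:genus},
\[
g\leqslant 1+(d-1)+(d-2)+\dots+1=\frac{d(d-1)}{2}+1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:no2}
No curve is $2$-minimal.
\end{corollary}

\begin{proof}
Such a curve would have $\gon(X)>2$ and $2=d\leqslant g\leqslant 2$. But the canonical map of a genus $2$ curve is a $k$-morphism of degree $2$ to $\PP^1$.
\end{proof}

\subsection{The linear system \texorpdfstring{$|2D|$}{|2D|}}\label{sec:birational}

The doubling map $A\to A^{(2)}$ is surjective. So for a general degree $d$ point $D$ the class $2D$ is general in $A^{(2)}$, and
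\[
\dim|2D|=h(2)-1=c(2).
\]
Every $L\in A^{(2)}$ is basepoint free, since for general $a$ the divisor $D_a+D_{L-a}$ misses any given point.

\begin{proposition}\label{prop:2D}
Suppose that $d\geqslant 2$. Then $c(2)\geqslant 2$, and a general $L\in A^{(2)}$ maps $X$ birationally onto its image. If $c(2)>2$, then $g\leqslant (d-1)(d-2)/2+2$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:growth} gives $c(2)\geqslant 2$. If $c(2)\geqslant3$, it gives $c(n)\geqslant\min(n+1,d)$ for all $n\geqslant2$, and then \eqref{eq:genus} yields
\[
g\leqslant 1+(d-1)+\frac{(d-2)(d-3)}{2}=\frac{(d-1)(d-2)}{2}+2 .
\]

For birationality, fix a good divisor $D$ and let $L$ be the class of $D+D_a$ with $a$ general. Let $f\colon X_\kbar\to Z$ be the map to the normalization of the image of $X_\kbar$ under $|L|$. Then $D+D_a=f^*\Delta$ for an effective divisor $\Delta$ of degree $2d/\deg f$. By Corollary~\ref{cor:growth}, $f$ is injective on $D$, so $\Delta$ contains the $d$ distinct points of $f(D)$. If $\deg f\geqslant2$, this forces $\deg f=2$ and $\Delta=f_*D$. In that case $D_a=\sigma(D)$, where $\sigma$ is the covering involution. Since $g\geqslant d\geqslant 2$, the group $\Aut(X_\kbar)$ is finite, so this does not happen for general $a$.
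\end{proof}

\begin{remark}\label{rem:pencil}
Drop the assumption that $X$ is $d$-minimal, and suppose that $c(2)=1$. Let $p,q$ be points of a good divisor. If $\phi(p)\neq\phi(q)$, then some $D_a$ contains $p$ but not $q$, and the divisors $D_a+D_b$ with $b$ general show that $\{p,q\}$ is $2$-independent. This is impossible, so a general member of the family is a single fiber of $\phi$. Hence $\deg\phi=d$ and $Y(k)$ is infinite. As $\gon(X)>d$, the curve $Y$ is elliptic of positive rank.
\end{remark}

\section{Debarre--Fahlaoui curves}\label{sec:DF}

Let $A$ be an elliptic curve. The sum map $\Sym^2A\to A$ is a $\PP^1$-bundle; let $F$ be the numerical class of a fiber. Let $H$ be the common numerical class of the sections $H_a$, where $H_a$ consists of the divisors that contain $a$. The classes $H$ and $F$ form a basis of the group of numerical classes, and
\[
H^2=H\cdot F=1,\qquad F^2=0,\qquad K_{\Sym^2A}\equiv-2H+F ;
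\]
see \cite[Section 4.1]{DF} or \cite[Section V.2]{Hartshorne}.

\begin{definition}[{\cite[Definition 5.1]{KV}}]\label{def:DF}
Let $A/k$ be an elliptic curve of positive rank. A geometrically integral curve $C\subset\Sym^2A$ is a \defi{Debarre--Fahlaoui curve} if $C\equiv(d+m)H-mF$ with $1\leqslant m\leqslant d$.
\end{definition}

For the rest of this section we are in Setup~\ref{setup}, the curve $X$ is $d$-minimal, and $c(2)=2$. Then $d\geqslant 2$, so $g\geqslant d\geqslant3$ by Corollary~\ref{cor:no2}. The map $\theta\colon p\mapsto\Theta_p$ of Section~\ref{sec:separation} is birational onto its image. We will show that $A$ is a curve and that $\Theta_p$ has degree $2$, so that this image lies on $\Sym^2A$.

\begin{lemma}\label{lem:two-points}
Let $D$ be a good divisor, and let $E,E'$ be effective divisors with classes in $A$. If $D\leqslant E+E'$, then $D=E$ or $D=E'$.
\end{lemma}

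\begin{proof}
Since $d\geqslant 3$, we may assume that $E$ contains two distinct points $p,q$ of $D$. For general $a$, the class $L$ of $E+D_a$ is general in $A^{(2)}$. The pair $\{p,q\}$ imposes two conditions on $|L|$ by Corollary~\ref{cor:growth}, and all of $D$ imposes only $c(2)=2$. So every member of $|L|$ through $p$ and $q$ contains $D$. In particular $D\leqslant E+D_a$. As $D_a$ is disjoint from $D$, we get $D=E$.
\end{proof}

If $L\in A^{(2)}$ has $h^0(L)=3$ and $p$ is a point of $X$, the members of $|L|$ through $p$ form a line $\ell_p\subset|L|\simeq\PP^2$, because $L$ is basepoint free.

\begin{lemma}\label{lem:dimension}
We have $\dim A=1$.
\end{lemma}

\begin{proof}
Fix a good divisor $D_a$ and a point $p\in D_a$. Let $L\in A^{(2)}$ be general, so that $h^0(L)=3$, $L-a\in U$ and $p\notin D_{L-a}$. If $\dim A\geqslant2$, then $\Theta_p$ contains an irreducible curve $\Gamma$ through $a$. For $x$ in an open neighborhood of $a$ in $\Gamma$, the divisor $D_x$ is good and contains $p$, while $D_{L-x}$ is defined and misses $p$. Consider the morphism $x\mapsto D_x+D_{L-x}$ from this neighborhood to $\ell_p$. If $x$ and $y$ have the same image, then $D_x$ equals $D_y$ or $D_{L-y}$ by Lemma~\ref{lem:two-points}. The latter misses $p$, so $x=y$. Thus $\Gamma$ is birational to the line $\ell_p$. This is impossible, since an abelian variety contains no rational curve.
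\end{proof}

\begin{lemma}\label{lem:degree}
The divisors $\Theta_p$ on the curve $A$ have degree $2$.
\end{lemma}

\begin{proof}
Let $e$ be their degree. The map $\theta\colon X\to\Sym^eA$ is birational onto its image and $g\geqslant 3$, so $e\geqslant2$. We prove that $e\leqslant 2$.

As $A$ is a smooth curve, $a\mapsto D_a$ extends to all of $A$. Every component of $I$ dominates $X$. Hence there is a finite set $B\subset A$ such that for $a\notin B$ the divisor $D_a$ is good and each of its points moves with nonzero derivative as $a$ varies. Fix $p\notin\Sigma$, so that $\Theta_p$ consists of $e$ distinct points of $U$. Choose $L\in A^{(2)}$ with $h^0(L)=3$ that is not a sum of two (possibly equal) elements of $B\cup\Theta_p$. The quotient of $A$ by the involution $a\mapsto L-a$ is a curve $R\simeq\PP^1$, and $a\mapsto D_a+D_{L-a}$ descends to a morphism
\[
\psi\colon R\to|L|\simeq\PP^2 .
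\]
By the choice of $L$, every point of $R$ is represented by some $a\notin B$. Lemma~\ref{lem:two-points} therefore shows that $\psi$ is injective.

We check that $\psi$ is an immersion at the point represented by $a\notin B$, computing analytically through an embedding $\kbar\subset\mathbb{C}$. Write the points of $A$ near $a$ as $a+t$, with $t$ a linear coordinate on the universal cover. If $a\neq L-a$, choose $q\in D_a\smallsetminus D_{L-a}$; otherwise choose any $q\in D_a$. Take a local coordinate on $X$ centered at $q$, and let $z(t)$ be the coordinate of the point of $D_{a+t}$ near $q$. Thus $z(0)=0$ and $z'(0)\neq0$. To a divisor close to $D_a+D_{L-a}$, assign the product of the coordinates of its points near $q$, counted with multiplicity. This is a holomorphic function on a neighborhood of $D_a+D_{L-a}$ in $|L|\subset\Sym^{2d}X$, and its pullback under $\psi$ is
\[
\begin{cases}
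z(t)=z'(0)\,t+\cdots&\text{if }a\neq L-a,\\
z(t)z(-t)=-z'(0)^2\,t^2+\cdots&\text{if }a=L-a.
\end{cases}
\]
A local coordinate on $R$ is $t$ in the first case and $t^2$ in the second. So $\psi$ is an immersion.

It follows that $\psi(R)$ is a smooth plane curve of genus $0$, and so has degree at most $2$. It is not the line $\ell_p$, by \eqref{eq:avoid}. By the choice of $L$, the $e$ points of $\Theta_p$ have distinct images in $R$, and $\psi$ maps all of them into $\ell_p$. Hence $e\leqslant2$.
\end{proof}

Together with Proposition~\ref{prop:2D}, the next result proves Theorem~\ref{thm:finer}.

\begin{theorem}\label{thm:DF}
If $X$ is $d$-minimal and $c(2)=2$, then $C=\theta(X)$ is a Debarre--Fahlaoui curve with normalization $X$. If moreover $g=d(d-1)/2+1$, then $C$ is smooth of class $(d+1)H-F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dimension}, a choice of origin in the infinite set $A(k)$ makes $A$ an elliptic curve of positive rank. By Lemma~\ref{lem:degree}, $\theta$ is a $k$-morphism $X\to\Sym^2A$, and it is birational onto $C$. The divisor $\theta^*H_a$ is the fiber of $I$ over $a$, which is $D_a$ for general $a$. So $C\cdot H=d$, that is, $C\equiv(d+m)H-mF$ for some integer $m$. By adjunction,
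\begin{equation}\label{eq:adjunction}
3\leqslant g\leqslant p_a(C)=1+\frac{d(d-1)}{2}-\frac{m(m-1)}{2},
\end{equation}
and therefore $1-d<m<d$. The composite $X\to\Sym^2A\to A$ has degree $C\cdot F=d+m\geqslant 2$. By \eqref{eq:pullback} this degree is at least $d$, and by $d$-minimality it is not equal to $d$. Hence $1\leqslant m<d$. Finally, if $g=d(d-1)/2+1$, then \eqref{eq:adjunction} forces $m=1$ and $g=p_a(C)$.
\end{proof}

\section{Applications}\label{sec:applications}

We first describe the curves that attain the bound of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:extremal}
For $d\geqslant3$, every $d$-minimal curve of genus $d(d-1)/2+1$ is isomorphic over $k$ to a smooth Debarre--Fahlaoui curve of class $(d+1)H-F$.
\end{corollary}

\begin{proof}
The genus exceeds $(d-1)(d-2)/2+2$, so $c(2)=2$ by Proposition~\ref{prop:2D}. Now apply Theorem~\ref{thm:DF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
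By the case $d=1$ of Theorem~\ref{thm:main}, a nice curve with infinitely many rational points is $\PP^1$ or an elliptic curve of positive rank. Part (1) thus follows from Corollary~\ref{cor:no2}. More generally, suppose that $d=\min\delta(X/k)\leqslant5$ and that $X$ is not $d$-minimal. The curve $Y$ in Theorem~\ref{thm:main}\eqref{case:cover} then has $\min\delta(Y/k)\in\{1,2\}$. Applying part (1) to $Y$ if necessary, we see that $X$ has a degree $d$ map to $\PP^1$ or to an elliptic curve of positive rank.

For part (2) we may therefore assume that $X$ is $3$-minimal. Then $\gon(X)>3$ and $3\leqslant g\leqslant4$. If $g=4$, Corollary~\ref{cor:extremal} gives (c). Let $g=3$. If the canonical map were a double cover of a conic, the image of a cubic point would have odd degree. The conic would then be $\PP^1$, contrary to $\gon(X)>3$. So $X$ is a smooth plane quartic. It has no rational point, since projection from such a point would have degree $3$. Its Jacobian has positive rank because $A(k)$ is infinite. This gives (b).

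For parts (3) and (4), let $d=\min\wp(X/k)$; the case $d=1$ was treated above. The number $\min\delta$ does not increase under finite extension of the base field. After such an extension we may thus assume that $\min\delta(X/k)=d$ and $\gon(X)=\gon(X_\kbar)$. By the first paragraph we may also assume that $X$ is $d$-minimal, so that $d\geqslant3$. Every curve of genus $g$ over $\kbar$ has gonality at most $(g+3)/2$ \cite[Chapter V, Theorem 1.1]{ACGH}. As $\gon(X)\geqslant d+1$, we get $g\geqslant2d-1$. For $d=3$ this contradicts Theorem~\ref{thm:main}. For $d=4$ and $d=5$ it gives $g\geqslant7$ and $g\geqslant9$, while the bound in Theorem~\ref{thm:finer}(2) is $5$ and $8$ respectively. Hence $\dim|2D|=2$, and $X$ is the normalization of a Debarre--Fahlaoui curve.
\end{proof}

\section{Questions}\label{sec:questions}

Two questions that arise in \cite{KV} are not settled by our argument. First, we avoid the condition $(\dagger)$, but we do not prove it.

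\begin{question}
If $X$ is $d$-minimal with $d\geqslant 3$, is a general point of $X$ equal to $D_a\cap D_b$ for some $a,b\in U$?
\end{question}

Second, each divisor $E_p$ in Lemma~\ref{lem:key} is made to pass through only one new point, although it moves in a family of dimension $\dim A$. A version of \eqref{star} for several points at once would bear on the following form of \cite[Question 7.4]{KV}.

\begin{question}
Does every $d$-minimal curve satisfy $c(n+1)\geqslant\min(c(n)+\dim A,\,d)$ for all $n\geqslant 2$?
\end{question}

\end{document}
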